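# An elementary proof of the Jensen condition for low Mach number limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallenmüller proved that Young measures generated by bounded low Mach number sequences, or by bounded weak solutions of the incompressible Euler equations, satisfy a Jensen inequality for the $\mathcal A_E$-quasiconvex envelope of every continuous function. His proof rests on the Fonseca–Müller localization theory, and hence on Fourier multiplier estimates. We give a short, self-contained proof based on one explicit integral formula. It also improves the truncation radius in the underlying inequality from $8R$ to the optimal value $2R$.

## 1. The theorem

Let $\Omega=(0,T)\times\mathbb T^d$ and $k=d+1$. The letter $x$ denotes a point of space-time. The operators $\nabla$ and $\operatorname{div}$ act in space, while $D$ and $\operatorname{Div}$ are the space-time gradient and row-wise divergence.

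The operator $\mathcal A_E$ of [6] is that of the relaxed Euler system
$$\partial_t\rho+\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}M+\nabla \pi=0,$$
where $M$ is symmetric and trace-free. As in [4], we identify its state space $\mathbb R^N$ with the space $\mathrm{Sym}$ of symmetric $k\times k$ matrices through the linear isomorphism
$$(\rho,m,M,\pi)\mapsto\begin{pmatrix}\rho&m^{\mathsf T}\\ m&M+\pi I\end{pmatrix}.$$
Then $\mathcal A_E=\operatorname{Div}$, and the lift $S(u,P)=\big(1,\,u,\,u\otimes u-\tfrac{|u|^2}{d}I,\,P+\tfrac{|u|^2}{d}\big)$ of [6] becomes
$$S(u,P)=\begin{pmatrix}1&u^{\mathsf T}\\ u&u\otimes u+PI\end{pmatrix}.$$

Fix any norm on $\mathrm{Sym}$, and let $\mathbb T^k=\mathbb R^k/\mathbb Z^k$. For $f\in C(\mathrm{Sym})$ and $0<q\le\infty$, put
$$Q^qf(Z)=\inf\Big\{\int_{\mathbb T^k}f(Z+V)\ :\ V\in C^\infty(\mathbb T^k;\mathrm{Sym}),\ \operatorname{Div}V=0,\ \int_{\mathbb T^k}V=0,\ |V|\le q\Big\}.\tag{1}$$
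The $\mathcal A_E$-quasiconvex envelope is $Q_{\mathcal A_E}f=Q^\infty f$. Clearly $Q_{\mathcal A_E}f\le Q^qf$.

A sequence $z_n$ *generates* the Young measure $\nu=(\nu_x)$ if $f(z_n)\overset{*}{\rightharpoonup}\langle\nu,f\rangle$ in $L^\infty(\Omega)$ for every continuous $f$ vanishing at infinity. If $|z_n|\le R$, then almost every $\nu_x$ is supported in the closed ball of radius $R$, and the convergence holds for every continuous $f$.

**Theorem 1** (Gallenmüller [6, Theorem 1.1]). *Let $(u_n,P_n)$ be bounded in $L^\infty(\Omega;\mathbb R^d\times\mathbb R)$ and generate $\mu$. Assume one of the following.*

**(a) Low Mach number limit.** *There are constants $\gamma>1$ and $\bar\rho>0$, positive numbers $\varepsilon_n\to0$, and densities $\rho_n\geq0$ such that $P_n=(\rho_n^\gamma-\bar\rho^\gamma)/(\varepsilon_n\bar\rho)$ and, in the sense of distributions,*
$$\partial_t\rho_n+\operatorname{div}(\rho_nu_n)=0,\qquad \partial_t(\rho_nu_n)+\operatorname{div}(\rho_nu_n\otimes u_n)+\varepsilon_n^{-1}\nabla\rho_n^\gamma=0.$$

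**(b) Limit of incompressible solutions.** *In the sense of distributions,*
$$\operatorname{div}u_n=0,\qquad\partial_tu_n+\operatorname{div}(u_n\otimes u_n)+\nabla P_n=0.$$

*Then there is a set $\Omega_0\subset\Omega$ of full measure such that*
$$\langle S_\#\mu_x,f\rangle\ \ge\ Q_{\mathcal A_E}f\big(\langle S_\#\mu_x,\mathrm{id}\rangle\big)\qquad\text{for all }x\in\Omega_0\text{ and all }f\in C(\mathrm{Sym}).\tag{2}$$

In case (a), the pair $(u_n,P_n)$ is what [6] calls the pressure lift of $(\rho_n,u_n)$. There is no growth or sign condition on $f$, and $\Omega_0$ does not depend on $f$. Nothing is assumed about initial data or energy.

## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [6]. It lifts the solutions to an $\mathcal A_E$-free sequence bounded by some $R$, and proves a Jensen inequality with the envelope $Q^{8R}$ [6, Proposition 4.2]. Related necessary conditions for the compressible Euler system appear in [2, 7].

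The difficulty is to turn a piece of the sequence into an admissible test field in (1) without losing the $L^\infty$ bound. That bound matters because $f$ may grow arbitrarily fast. In [6] this step is supplied by the localization result of Fonseca and Müller [5, Proposition 3.9]. Their method blows the sequence up at a point, cuts it off, and restores the constraint by a Fourier projection. It uses the constant rank condition and the Hörmander–Mikhlin theorem. The projection is unbounded on $L^\infty$, so the uniform bound must be recovered through Sobolev estimates.

The closest later treatments rest on the same theory. Conti, Müller and Ortiz [3, Section 2] study symmetric divergence-free fields, and take both weak-* lower semicontinuity and quasiconvexity of the envelope from [5]. Raiţă [11] uses potentials constructed in frequency space to obtain compactly supported generating sequences in $L^p$, $1<p<\infty$, modulo the barycentre.

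**The contribution of this note is a complete proof that needs none of this theory.** It makes two simplifications.

1. The cut-off error is removed by the explicit integral (4). Its integrand is bounded, and its divergence is computed by the fundamental theorem of calculus.
2. The barycentre is subtracted before localizing. The left side of the resulting inequality (7) is a constant, so no blow-up, diagonal sequence or quasiconvexity of the envelope is needed.

Beyond calculus and mollification, we use only the Arzelà–Ascoli, Weierstrass and Lebesgue differentiation theorems. We also obtain the radius $2R$ in place of $8R$. The argument is specific to $\mathcal A_E$, the only operator that occurs in Theorem 1.

Several of the ideas are older. The strategy of cutting off and correcting is that of [5], and the reduction in Section 3.3 is that of [6]. Formula (4) combines Bogovskii's averaging over segments [1] with the Irving–Kirkwood–Noll expression for the stress due to pair forces [10]. Compactly supported solution operators for the symmetric divergence equation, with much finer properties, are known from Isett and Oh [9] and from Isett, Mao, Oh and Tao [8]. The dual formulas go back to Reshetnyak (see [8]). As noted in [11], Seregin avoided Fourier analysis in a related problem of incompressible linearized elasticity. No result from these works is used below.

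## 3. The proof

### 3.1. Cutting off a divergence-free sequence

**Lemma 2.** *Let $C\subset\mathbb R^k$ be an open cube, and let $\varphi\in C_c^\infty(C)$ satisfy $\int\varphi\neq0$. Suppose that $W_n\overset{*}{\rightharpoonup}0$ in $L^\infty(C;\mathrm{Sym})$ and $\operatorname{Div}W_n=0$ in $C$. Then there are divergence-free fields $V_n\in L^\infty(\mathbb R^k;\mathrm{Sym})$, compactly supported in $C$, such that*
$$\|V_n-\varphi W_n\|_\infty\to0 .$$

*Proof.* Put $w=\varphi/\int\varphi$. The constant matrices $\int wW_n$ tend to zero. After subtracting them from $W_n$, we may therefore assume that $\int\varphi W_n=0$.

Let $g_n=\operatorname{Div}(\varphi W_n)=W_nD\varphi$, extended by zero. Then $g_n\overset{*}{\rightharpoonup}0$ in $L^\infty$, and
$$\int \ell\,g_n=-\Big(\int\varphi W_n\Big)D\ell=0\qquad\text{for every affine }\ell:\mathbb R^k\to\mathbb R.\tag{3}$$
Set $V_n=\varphi W_n+E_n$, where $E_n$ is the symmetric matrix field
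$$E_n(x)=\int_0^1\!\!\int_{\mathbb R^k}\big[g_n(x-sy)\cdot Dw\big(x+(1-s)y\big)\big]\;y\otimes y\;dy\,ds.\tag{4}$$
Write $a=x-sy$ and $b=x+(1-s)y$. Thus $y=b-a$, and $x=a+sy$ lies on the segment from $a$ to $b$.

*Support.* The integrand vanishes unless $a,b\in\operatorname{supp}\varphi$. Hence $E_n$ is supported in the convex hull of $\operatorname{supp}\varphi$, a compact subset of $C$. Also, only $|y|\le\operatorname{diam}C$ contributes. The inner integral in (4) is therefore bounded by a constant $c$ independent of $n$, $x$ and $s$.

*Divergence.* Let $\psi\in C_c^\infty(\mathbb R^k;\mathbb R^k)$. For fixed $s$, the substitution $(x,y)\mapsto(a,b)$ has Jacobian $1$. Moreover, $(y\otimes y):D\psi(a+sy)=\frac{d}{ds}\,y\cdot\psi(a+sy)$. Integrating in $s$ gives
$$\int E_n:D\psi=\iint\big[g_n(a)\cdot Dw(b)\big]\;(b-a)\cdot\big(\psi(b)-\psi(a)\big)\,da\,db .$$
The term containing $\psi(b)$ vanishes on integration in $a$, by (3). In the term containing $\psi(a)$, integrate first in $b$ and use $\int(b-a)_i\,\partial_jw(b)\,db=-\delta_{ij}$. The result is
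$$\int E_n:D\psi=\int g_n\cdot\psi=-\int\varphi W_n:D\psi .$$
Thus $\operatorname{Div}V_n=0$.

*Smallness.* Fix $\delta\in(0,1)$. The range $s<\delta$ contributes at most $c\delta$ to (4). After the substitution $y=(x-a)/s$, the range $s\ge\delta$ contributes $\int_C K_\delta(x,a)g_n(a)\,da$, where
$$K_\delta(x,a)v=(x-a)\otimes(x-a)\int_\delta^1 v\cdot Dw\Big(a+\frac{x-a}{s}\Big)\frac{ds}{s^{k+2}}.$$
The kernel $K_\delta$ is smooth, so these contributions are equicontinuous in $x\in\overline C$. They tend to zero pointwise because $g_n\overset{*}{\rightharpoonup}0$, and hence uniformly. So $\limsup_n\|E_n\|_\infty\le c\delta$ for every $\delta$. ∎

### 3.2. The Jensen inequality

**Proposition 3.** *Let $R>0$. Suppose that $U_n:\Omega\to\mathrm{Sym}$ are divergence-free, satisfy $|U_n|\le R$, and generate $\nu$. Then, for all $x$ outside a single null set,*
$$\langle\nu_x,f\rangle\ge Q^{2R}f\big(\langle\nu_x,\mathrm{id}\rangle\big)\qquad\text{for all }f\in C(\mathrm{Sym}).\tag{5}$$

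*Proof.* The barycentre $U=\langle\nu,\mathrm{id}\rangle$ is the weak-* limit of $U_n$. Hence $W_n=U_n-U$ is divergence-free, $|W_n|\le2R$, and $W_n\overset{*}{\rightharpoonup}0$. For $h\in C(\mathrm{Sym})$, put
$$\bar h(x)=\int h\big(A-U(x)\big)\,d\nu_x(A).$$
It suffices to show that, for all $x$ outside a single null set,
$$Q^{2R}h(0)\le\bar h(x)\qquad\text{for all }h\in C(\mathrm{Sym}).\tag{6}$$
Indeed, at any such $x$, the choice $h=f(U(x)+\cdot\,)$ gives (5).

First let $h$ be a polynomial, with Lipschitz constant $L$ on $\{|A|\le2R\}$. Then $h(A-U(x))$ is a polynomial in $A$ with coefficients in $L^\infty(\Omega)$. Consequently $h(W_n)\overset{*}{\rightharpoonup}\bar h$.

Take a small open cube $C\subset\Omega$ with sides parallel to the axes, and a nonzero $\varphi\in C_c^\infty(C)$ with $0\le\varphi<1$. Let $V_n$ be given by Lemma 2. Since $\max\varphi<1$, we have $|V_n|\le2R$ for large $n$. Each $V_n$ has mean zero, as one sees by testing $\operatorname{Div}V_n=0$ with maps that are linear on $C$.

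Every sufficiently fine mollification of such a $V_n$, rescaled to the unit cube and extended periodically, is therefore admissible in (1) with $q=2R$. Letting the mollification parameter tend to zero, we obtain
$$Q^{2R}h(0)\le\frac1{|C|}\int_Ch(V_n)\le\frac1{|C|}\int_Ch(W_n)+L\|V_n-\varphi W_n\|_\infty+\frac{2RL}{|C|}\int_C(1-\varphi).$$
Let $n\to\infty$, and then let $\varphi\to1$ in $L^1(C)$. This gives
$$Q^{2R}h(0)\le\frac1{|C|}\int_C\bar h .\tag{7}$$
By Lebesgue's differentiation theorem, $Q^{2R}h(0)\le\bar h$ almost everywhere.

Discard the exceptional sets of the countably many polynomials with rational coefficients. Discard also the null set on which $\nu_x$ is not supported in $\{|A|\le R\}$. At every remaining point, replacing $h$ by $h'$ changes each side of (6) by at most $\sup_{|A|\le2R}|h(A)-h'(A)|$. The Weierstrass theorem now gives (6) for all continuous $h$. ∎

### 3.3. Proof of Theorem 1

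In case (b), put $r_n=1$. In case (a), put
$$r_n=\rho_n/\bar\rho=\big(1+\varepsilon_n\bar\rho^{\,1-\gamma}P_n\big)^{1/\gamma},$$
which tends to $1$ uniformly because $P_n$ is bounded. In both cases, the Euler equations say exactly that
$$U_n=\begin{pmatrix}r_n&r_nu_n^{\mathsf T}\\ r_nu_n&r_nu_n\otimes u_n+P_nI\end{pmatrix}$$
is divergence-free. The sequence $U_n$ is bounded in $L^\infty$, and $U_n-S(u_n,P_n)\to0$ uniformly. Hence $U_n$ generates $S_\#\mu$. Proposition 3 and the inequality $Q^{2R}f\ge Q_{\mathcal A_E}f$ give (2). ∎

## 4. Two remarks on sharpness

Neither remark is needed for the proof.

**The radius $2R$ in Proposition 3 is optimal.** Let $0<q<2R$, and choose $\theta\in(0,1)$ with $2\theta R>q$. Take $A\in\mathrm{Sym}$ with $|A|=R$ and with first column zero. Let $\chi$ be $1$-periodic, equal to $1$ on $[0,\theta)$ and to $-1$ on $[\theta,1)$. The fields $\chi(nt)A$ are divergence-free and generate
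$$\nu=\theta\delta_A+(1-\theta)\delta_{-A},$$
whose barycentre is $Z=(2\theta-1)A$.

The point $-A$ lies outside the ball $\{|B-Z|\le q\}$. So there is a continuous $f$ with $f(\pm A)=0$ and $f(B)=|B-A|$ on that ball. By convexity of the norm,
$$Q^qf(Z)\ge|Z-A|>0=\langle\nu,f\rangle .$$

**The approximating solutions cannot be merely measure-valued.** The proof of Theorem 1 in [6] concerns sequences of weak solutions, as does our statement. Section 3 of [6] also uses the term "low Mach limit" for limits of measure-valued solutions. For those, (2) can fail.

For small $\varepsilon$, put
$$\rho_\pm=(\bar\rho^\gamma\pm\varepsilon\bar\rho)^{1/\gamma},\qquad \nu^\varepsilon=\tfrac12\delta_{(\rho_+,e_1)}+\tfrac12\delta_{(\rho_-,-e_1)}.$$
Being constant in space and time, $\nu^\varepsilon$ is a measure-valued solution of the compressible system. For every such $\varepsilon$, its pressure lift is $\mu=\frac12\delta_{(e_1,1)}+\frac12\delta_{(-e_1,-1)}$. We have $S_\#\mu=\frac12\delta_{Z+A}+\frac12\delta_{Z-A}$, where
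$$Z=\begin{pmatrix}1&0\\0&e_1\otimes e_1\end{pmatrix},\qquad A=\begin{pmatrix}0&e_1^{\mathsf T}\\ e_1&I\end{pmatrix},\qquad\det A=-1.$$

Use the Frobenius norm. No nonzero singular matrix is a multiple of $A$. By the Cauchy–Schwarz inequality and compactness, there is thus $\kappa<1$ such that the quadratic form
$$p(B)=\kappa|A|^2|B|^2-(A:B)^2$$
is nonnegative on singular symmetric matrices.

We now use Tartar's classical argument for quadratic forms (see [3, Section 2]). If $V$ is admissible in (1), then $\widehat V(0)=0$ and $\widehat V(\xi)\xi=0$. The real and imaginary parts of all its Fourier coefficients are therefore singular, and Parseval's identity gives $\int p(V)\ge0$. For $f=p(\,\cdot-Z)$, it follows that
$$Q_{\mathcal A_E}f(Z)\ge0>(\kappa-1)|A|^4=\langle S_\#\mu,f\rangle .$$
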